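\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tw}{tw}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\ti}{\tilde}

\title{Abelian subgroups of $\Out(F_n)$\\ from a single train track map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feighn and Handel proved that every abelian subgroup of $\Out(F_n)$ is virtually contained in the group obtained by disintegrating one of its elements. We give a short proof. A bounded cancellation estimate supplies a generic element, and the other elements are then computed, one stratum at a time, in a train track map for the generic one. We also show that the rank of the disintegration can depend on the train track map, and we explain how to choose the map.
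\end{abstract}

\tableofcontents

\section{Introduction}

Feighn and Handel \cite{FH09} described the abelian subgroups of $\Out(F_n)$, up to finite index, in terms of train track maps. Every element has a power $\phi$ that is represented by a completely split relative train track map, or CT, $f:G\to G$. Iterating $f$ a different number of times on different parts of $G$, subject to explicit linear relations, produces a subgroup $\D(f)$. It is called the {\em disintegration} of $\phi$ and is written $\D(\phi)$ in \cite{FH09}. Our purpose is to give a short proof of their main theorem \cite[Theorem~7.2]{FH09}.

\vspace{.1in}

\noindent{\bf Theorem~\ref{main}.}\ \ {\em If $A$ is an abelian subgroup of $\Out(F_n)$, then there are a forward rotationless $\phi\in A$ and a CT $f$ representing $\phi$ such that $A\cap\D(f)$ has finite index in $A$.}

\vspace{.1in}

For an abelian group of mapping classes one can argue in two steps. First choose an element $\phi$ so generic that the group is virtually trivial wherever $\phi$ is trivial. Then observe that, on each remaining piece of the Thurston decomposition of $\phi$, every element of the group is a fractional power of $\phi$. We take the same two steps. The first shows that each element of $A$ has a power represented by a map $g:G\to G$ that commutes with $f$ and fixes its Nielsen paths and eigenrays. The second shows that such a $g$ acts on each stratum as a fractional power of $f$. We call the exponent the {\em rate}.

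Strata, unlike subsurfaces, are not invariant, so the rates of different strata must be compared. Here is how this is done in a simple case.

\begin{ex}
Let $f$ be the map of a rose given by
$$E_1\mapsto E_1\qquad E_2\mapsto E_2E_1\qquad E_3\mapsto E_3E_1^2\qquad E_4\mapsto E_4E_2E_3 .$$
Suppose that $g$ fixes $E_1$, acts as $f^s$ on $E_2$ and as $f^t$ on $E_3$, and preserves the ray
$$E_4\,(E_2)(E_3)(E_2E_1)(E_3E_1^2)(E_2E_1^2)(E_3E_1^4)\cdots$$
obtained by iterating $E_4$. The blocks in parentheses have rates $s$ and $t$ alternately. Far out on the ray, both $f$ and $g$ shift the sequence of blocks. So a power of $g$ agrees with a single power of $f$ on all distant blocks, and $s=t$.
\end{ex}

The next example shows why the CT appears in the conclusion of the theorem.

\begin{ex}\label{ex:dependence}
Let $f$ be the CT
$$E_1\mapsto E_1\qquad E_2\mapsto E_2\bar E_1\qquad E_3\mapsto E_3E_1\qquad E_4\mapsto E_4\bar E_2E_3 .$$
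In the language of section~\ref{s:background}, the edges $E_2,E_3,E_4$ form one almost invariant subgraph, so $\D(f)$ is cyclic. Replacing $E_4$ by $E^*=E_4\bar E_2$ gives a CT $f'$ for the same outer automorphism, with $E^*\mapsto E^*E_3E_1\bar E_2$. Now there are three almost invariant subgraphs and one relation, $2a_4=a_2+a_3$. The action on homology shows that $\D(f')$ has rank two.
\end{ex}

Thus the assertion in \cite{FH09} that the commensurability class of $\D(f)$ is independent of $f$ needs a hypothesis. (In the first arXiv version, the proof of Proposition~7.7 assumes that a term in the QE-splitting of $f(E)$ recurs as a term in the QE-splitting of the ray generated by $E$. This fails for $E_3$ in $f(E_4)$ above.) We call a CT {\em normal} if this behavior does not occur, in a sense made precise in section~\ref{s:cuts}. Every CT can be made normal by sliding edges, and we prove the theorem for every generic $\phi$ and every normal CT that represents it.

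To our knowledge, the argument in sections 3--7 of \cite{FH09} is the only previous proof. It develops rotationless subgroups and principal sets, uses the Recognition Theorem to construct an auxiliary abelian group $\mathcal A(\phi)$, proves that generic disintegrated maps are again CTs, and compares a CT for $\phi$ with CTs for the other elements of $\mathcal A(\phi)$. None of this is needed here, and we use no result of \cite{FH09}. The train track theory that we use is from \cite{BFH00,FH11}.

We do borrow ideas. Disintegration, QE-splittings, and the plan of choosing a generic element by comparing lifts to $\Aut(F_n)$ come from \cite{FH09}; such lifts go back to \cite{BFH04}. Lemma~\ref{twist} is a form of an estimate of Alibegovi\'c \cite{Al}, whose twisting function was related to the comparison of lifts by Wigglesworth \cite{Wi}. The first step of Lemma~\ref{EG} adapts the usual proof that limit trees have trivial arc stabilizers (compare \cite{GJLL}). The moves in Proposition~\ref{normal} are of the kind used to construct CTs in \cite{FH11}. For a recent approach to commuting elements by way of canonical trees, which we do not use, see \cite{AGHW}.

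In section~\ref{s:background} we collect the results that we quote. In section~\ref{s:generic} we find $\phi$ and the maps $g$. In section~\ref{s:cuts} we study the junction of two completely split paths and construct normal CTs. In section~\ref{s:finite index} we compute $g$ and prove the theorem.

\section{Background}\label{s:background}

Throughout, $n\ge2$. Abelian subgroups of $\Out(F_n)$ are finitely generated \cite{BL}.

\paragraph{Paths and Lifts}
Let $G$ be a marked graph with edges of length one, and let $\Gamma$ be its universal cover. Paths are immersed edge paths, $\bar\sigma$ is the reverse of $\sigma$, and $|\sigma|$ is its length. Products and images of paths, rays and circuits are always tightened, so we write $f(\sigma)$ for what is often written $f_\#(\sigma)$.

A non-trivial $c\in F_n$ acts on $\Gamma$ with an axis $A_c$, whose endpoints are $c^\pm\in\partial F_n$. The inner automorphism determined by $c$ is $i_c$. The lifts $\ti f$ of a homotopy equivalence $f$ correspond to the automorphisms $\Phi$ in its outer class by the rule $\ti fc=\Phi(c)\ti f$, and $\ti f$ and $\Phi$ induce the same homeomorphism $\hat\Phi$ of $\partial F_n$.

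We use two results of Cooper \cite{Co}; see also \cite{GJLL}. The first is bounded cancellation: there is a constant $C$, depending only on $f$, such that $\ti f$ maps each segment, ray or line into the $C$-neighborhood of its tightened image. The second is that $\FF=\Fix(\Phi)$ is finitely generated and has finitely many orbits in $\Fix(\hat\Phi)\setminus\partial\FF$. If $\hat\Phi$ fixes $c^+$ then $\Phi$ fixes $c$, so the points of $\Fix(\hat\Phi)\setminus\partial\FF$ have trivial stabilizers in $F_n$.

\paragraph{Principal Automorphisms}
Let $\Fix_N(\hat\Phi)$ and $\Per_N(\hat\Phi)$ be the sets of non-repelling fixed and periodic points of $\hat\Phi$. A representative $\Phi$ of $\phi$ is {\em principal} if $\Fix_N(\hat\Phi)$ has at least three points, or has two points that are the ends neither of an axis nor of a generic leaf of an attracting lamination of $\phi$. In particular, no non-trivial element of $F_n$ fixes $\Fix(\hat\Phi)$ pointwise. Up to conjugation by inner automorphisms, $\phi$ has only finitely many principal representatives \cite[Remark~3.9]{FH11}.

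We say that $\phi$ is {\em forward rotationless} if $\Fix_N(\hat\Phi)=\Per_N(\hat\Phi)$ for each principal $\Phi$, and if for all $k\ge1$ the map $\Phi\mapsto\Phi^k$ is a bijection between the principal representatives of $\phi$ and those of $\phi^k$. There is $k\ge1$ such that all $k$-th powers in $\Out(F_n)$ are forward rotationless \cite[Lemma~4.42]{FH11}. A forward rotationless element fixes each of its periodic conjugacy classes \cite[Lemma~3.30]{FH11}.

\paragraph{CTs}
Every forward rotationless $\phi$ is represented by a CT $f:G\to G$ \cite[Definition~4.7, Theorem~4.28]{FH11}. It has an invariant filtration $G_1\subset G_2\subset\cdots\subset G$ whose strata $H_r$ are either zero strata or irreducible, and the irreducible ones are EG or NEG. For irreducible $H_r$, let $H_r^z$ be the union of $H_r$ and the zero strata between $H_r$ and the preceding irreducible stratum. Let $|\sigma|_r$ be the number of edges of $H_r$ in $\sigma$.

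A {\em Nielsen path} is a path fixed by $f$. A {\em splitting} $\sigma=\sigma_1\cdot\sigma_2\cdots$ is a decomposition for which the paths $f^k(\sigma_i)$ concatenate without cancellation for every $k\ge0$. A turn is {\em legal} if no iterate of the map $Df$ on directions identifies its two directions.

The following properties are in \cite{FH11}. See Definitions~3.18 and~4.7, Corollaries~3.22 and~3.27, Remark~4.9, and Lemmas~2.11, 3.19, 4.6, 4.11, 4.13, 4.21, 4.24 and~4.25 there.

\begin{description}
\item[(CT1)] Let $V$ be the set of {\em principal} vertices. These vertices, and the periodic directions at them, are fixed. A lift of $f$ that fixes a point over $V$ corresponds to a principal automorphism. The endpoints of NEG edges and of indivisible Nielsen paths lie in $V$. A vertex outside $V$ has its link in $H_r^z$ for a single EG stratum $H_r$. If it is periodic, it has exactly two periodic directions, both in $H_r$.

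\item[(CT2)] An NEG stratum $H_r$ is a single edge $E_r$, and $H_r^z=H_r$. Either $E_r$ is fixed or $f(E_r)=E_r\cdot u$, where $u\subset G_{r-1}$ is a closed path that forms a circuit. If $u$ is a Nielsen path, then $E_r$ is {\em linear} and $u=w_r^{d_r}$ for a root-free Nielsen path $w_r$. If distinct linear edges $E_i,E_j$ determine the same unoriented circuit $w_i$, then $w_i=w_j$ and $d_i\neq d_j$.
\end{description}

In the last situation the paths $E_iw_i^p\bar E_j$, $p\in\Z$, are called {\em quasi-exceptional}. They are {\em exceptional} if $d_id_j>0$. A {\em connecting path} will mean a taken one, that is, a maximal subpath in a zero stratum of an iterated image of an edge of an irreducible stratum. A {\em complete splitting} is a splitting whose {\em terms} are edges of irreducible strata, indivisible Nielsen paths, exceptional paths, and connecting paths that are maximal in their zero stratum.

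\begin{description}
\item[(CT3)] Let $H_r$ be EG, with Perron--Frobenius eigenvalue $\lambda>1$, and let $e$ be an edge of $H_r$. The path $f^k(e)$ begins and ends in $H_r$, each of its edges in $H_r$ is a term, and $|f^k(e)|_r$ is comparable to $\lambda^k$. For large $k$, every edge of $H_r^z$ is a term of $f^k(e)$. The zero strata in $H_r^z$ are components of $G_{r-1}$ and contain no periodic vertices. Some edge of $H_r$ has principal initial vertex and fixed initial direction.

\item[(CT4)] Periodic Nielsen paths are Nielsen paths. Both ends of an indivisible Nielsen path $\rho$ determine fixed directions. If the highest stratum $H_r$ crossed by $\rho$ is NEG, then $E_r$ is linear and $\rho=E_rw_r^k\bar E_r$. If it is EG, then the maximal subpaths in $G_{r-1}$ of $\rho$, and of $f(e)$ for each edge $e$ of $H_r$, are Nielsen paths.

\item[(CT5)] A finite path or circuit has at most one complete splitting. The image of a completely split path is completely split, by the terms of the images of its terms. For every finite path or circuit $\sigma$, $f^k(\sigma)$ is completely split for all large $k$.
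\end{description}

A term is {\em active} if it is not a Nielsen path. By uniqueness, a completely split path is a Nielsen path if and only if it has no active term. A {\em nonlinear edge} is an edge of an irreducible stratum that is neither fixed nor linear.

The homotopy equivalences of $G$ that fix $V$, taken up to homotopy rel $V$, form a group. It acts on the finite paths with endpoints in $V$, and on the rays that start in $V$. We use negative powers of $f$ in this sense. By (CT4), a path with endpoints in $V$ that is not a Nielsen path is fixed by no non-zero power of $f$.

\paragraph{Eigenrays}
If a nonlinear edge $e$ has principal initial vertex and fixed initial direction, then $f(e)=e\cdot u$ for some path $u$. The {\em eigenray} of $e$ is
$$R_e=e\cdot u\cdot f(u)\cdot f^2(u)\cdots .$$

\begin{lemma}\label{aperiodic}
No non-trivial $c\in F_n$ fixes the ideal endpoint of a lift of $R_e$.
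\end{lemma}

\proof Otherwise the lift $\ti f$ that preserves the lifted ray commutes with $c$, and so moves the points of $A_c$ a bounded distance. But $A_c$ contains a tail of the ray, and the lengths $|f^k(u)|$ are unbounded. \endproof

\paragraph{Expansion Factors}
Let $H_r$ be EG. Elements that commute with $\phi$ permute its finitely many attracting laminations, so they have powers in the stabilizer of the lamination $\Lambda$ associated to $H_r$. By \cite[Proposition~3.3.3, Corollary~3.3.1]{BFH00} there is a homomorphism $\lambda:\Stab(\Lambda)\to\R_{>0}$ with the following properties. Its image is discrete, and $\lambda(\phi)$ is the eigenvalue of $H_r$. If $g:G\to G$ represents $\psi\in\Stab(\Lambda)$, then
\begin{equation}\label{expansion}
|g(\sigma)|_r/|\sigma|_r\to\lambda(\psi)\quad\text{as}\quad|\sigma|_r\to\infty,
\end{equation}
where $\sigma$ ranges over the subpaths of the paths $f^k(e)$, $e\subset H_r$.

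\paragraph{Disintegration}
These definitions are from \cite[section~6]{FH09}. A {\em QE-subpath} of a completely split path is a union of consecutive terms that is quasi-exceptional. It is either one exceptional term or has the form $E_i\cdot\nu\cdot\bar E_j$, where $\nu$ has no active term. So distinct QE-subpaths do not overlap. Treating each of them as a single term gives the {\em QE-splitting}, whose terms we call {\em QE-terms}.

Assign an integer $a_r\ge0$ to each non-fixed irreducible stratum $H_r$. The tuple $\va=(a_r)$ is {\em admissible} if the following hold whenever $\kappa$ is an edge or a connecting path in $H_r^z$.
\begin{itemize}
\item If an edge of a non-fixed irreducible stratum $H_s$ is a QE-term of $f(\kappa)$, then $a_s=a_r$.
\item If $E_iw_i^p\bar E_j$ is a quasi-exceptional QE-term of $f(\kappa)$, then $a_r(d_i-d_j)=a_id_i-a_jd_j$.
\end{itemize}
The unions of those $H_r^z$ on which the first condition forces $\va$ to be constant are the {\em almost invariant subgraphs}. Let $f_\va$ be $f^{a_r}$ on $H_r^z$ and the identity on fixed edges. Then $\D(f)$ is the group generated by the outer automorphisms represented by the $f_\va$ with $\va$ admissible. It contains $\phi$, since $(1,\dots,1)$ is admissible. It is shown in \cite{FH09} that every $f_\va$ is a homotopy equivalence and that $\D(f)$ is abelian, but we need neither fact.

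\section{Generic Elements}\label{s:generic}

Let $A$ be an abelian subgroup of $\Out(F_n)$. In this section we choose $\phi\in A$ and represent powers of the other elements of $A$ by maps of the following kind.

\begin{definition}
A homotopy equivalence $g:G\to G$ is {\em compatible} with a CT $f$ if it fixes $V$, commutes with $f$ up to homotopy rel $V$, fixes every Nielsen path of $f$ with endpoints in $V$, and fixes every eigenray of $f$.
\end{definition}

We start with an estimate, valid in any marked graph. Given $c\ne1$, identify $A_c$ with $\R$ so that $c$ acts by $x\mapsto x+1$. For $P,Q\in\partial F_n\setminus\{c^\pm\}$ put $\tw_c(P,Q)=y-x$, where $x$ and $y$ are the points of $A_c$ closest to $P$ and $Q$. Note that $\tw_c(P,c^mQ)=\tw_c(P,Q)+m$.

\begin{lemma}\label{twist}
For each $\psi\in\Out(F_n)$ there is a constant $L(\psi)$ such that
$$|\tw_{\Psi(c)}(\hat\Psi P,\hat\Psi Q)-\tw_c(P,Q)|\le L(\psi)$$
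for all representatives $\Psi$ of $\psi$ and all $c,P,Q$ as above.
\end{lemma}

\proof Represent $\psi$ by a map with bounded cancellation constant $C$, and let $\ti g$ be the lift corresponding to $\Psi$. The point $x$ lies on all three sides of the ideal triangle $c^-,c^+,P$. So $\ti g(x)$ is within $C$ of the point of $A_{\Psi(c)}$ closest to $\hat\Psi P$, and similarly for $y$. If $x\le y$, then $\ti g(x)$ is within $C$ of the ray from $\ti g(y)$ to $\Psi(c)^-$. Since $\Psi(c)$ translates by at least one edge,
$$\tw_c(P,Q)\ge0\quad\text{implies}\quad\tw_{\Psi(c)}(\hat\Psi P,\hat\Psi Q)\ge-3C.$$
Apply this with $Q$ replaced by $c^{-m}Q$, where $m=\lfloor\tw_c(P,Q)\rfloor$, and then interchange $P$ and $Q$. This gives the lemma with $L(\psi)=3C+1$. \endproof

\begin{definition}
Let $s_1,s_2:B\to\Aut(F_n)$ be lifts of a finite index subgroup $B$ of $A$. They are {\em comparable} if there are $c\neq1$ and $P_1,P_2\in\partial F_n\setminus\{c^\pm\}$ such that $s_i(B)$ fixes $c$ and $P_i$ for $i=1,2$. A forward rotationless $\phi\in A$ is {\em generic} if
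\begin{description}
\item[(G1)] each $\phi$-periodic conjugacy class is periodic under every element of $A$, and
\item[(G2)] comparable lifts that agree on a positive power of $\phi$ are equal.
\end{description}
\end{definition}

\begin{prop}\label{generic exists}
$A$ has a generic element.
\end{prop}

\proof Choose $\psi_1,\dots,\psi_m$ that generate a finite index subgroup $A_0$ of $A$ and such that each $\psi_j^{\pm1}$ is forward rotationless.

Let $s_1,s_2$ be comparable, with $c$ root-free. Some power $\psi_j^k$ has a representative that fixes $c$ and $P_i$. The fixed points $c^\pm$ are not isolated, so $c^+,c^-,P_i$ are non-repelling for this representative or for its inverse, which is therefore principal. By the definition of forward rotationless, $\psi_j$ itself has a representative that fixes $c$ and $P_i$. Such representatives are unique, so $s_1$ and $s_2$ extend to $A_0B$. They differ by a homomorphism $\omega:A_0B\to\Z$, defined by $s_2(\psi)=i_c^{\omega(\psi)}s_1(\psi)$. The automorphism $s_1(\psi)$ fixes $c$ and $P_1$ and sends $P_2$ to $c^{-\omega(\psi)}P_2$. Lemma~\ref{twist} gives $|\omega(\psi)|\le L(\psi)$, a bound that does not depend on $s_1$ and $s_2$.

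We claim that if $\phi,\psi\in A_0$ and $\phi$ is forward rotationless, then for all large $N$:
\begin{itemize}
\item[(a)] each $\omega$ as above that vanishes on $\phi^N\psi$ vanishes on $\phi$ and on $\psi$;
\item[(b)] each conjugacy class that is periodic under $\phi^N\psi$ is periodic under $\phi$ and under $\psi$.
\end{itemize}
The proposition follows from the claim: start with $\phi=\psi_1$, and for $j=2,\dots,m$ replace $\phi$ by a forward rotationless power of $\phi^N\psi_j$.

Item (a) holds as soon as $N>L(\psi)$. For (b), work in a CT $f$ for $\phi$. For a non-trivial conjugacy class $[b]$, let $\tw[b]$ be the supremum of $|\tw_c(b^-,b^+)|$ over all $c$ that do not commute with $b$. This is finite, because the axes of two non-commuting elements overlap in less than the sum of their translation lengths. By Lemma~\ref{twist} there is a constant $L$ such that $\psi^{-1}$ increases $\tw$ by at most $L$ and multiplies the lengths of circuits by at most $L$.

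Suppose that a circuit $\gamma$ is not $\phi$-periodic. Some iterate of $\gamma$ is completely split and has an active term. A connecting path is adjacent to a term that is an EG edge, and the image of a nonlinear NEG edge has an active term of lower height. So some iterate of $\gamma$ has a term that is an EG edge, a linear edge or an exceptional path. In the first case $|f^k(\gamma)|$ is at least a constant times $\lambda_0^k$, where $\lambda_0>1$ is the least eigenvalue of an EG stratum. In the other two cases $f^k(\gamma)$ contains a linear edge $E_i$ next to a power of $w_i$ whose exponent grows linearly, so $\tw f^k(\gamma)\ge k-\text{const}$.

If $\gamma$ is periodic under $\phi^N\psi$, then $\phi^{Nk}\gamma=\psi^{-k}\gamma$ for arbitrarily large $k$. Hence $\lambda_0^N\le L$ or $N\le L$. So for large $N$, independent of $\gamma$, every class that is periodic under $\phi^N\psi$ is periodic under $\phi$, and therefore also under $\psi$. \endproof

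\begin{lemma}\label{fix}
Let $\phi$ be generic and let $\Phi$ be a principal representative of $\phi$. Then each element of some finite index subgroup $B$ of $A$ has a representative that fixes $\Fix(\hat\Phi)$ pointwise.
\end{lemma}

\proof The group $A$ permutes the finitely many classes of principal representatives of $\phi$. So each element of a finite index subgroup $B$ has a representative $\Psi$ that commutes with $\Phi$. It is unique up to conjugations by elements of $\FF=\Fix(\Phi)$, and it preserves $\FF$ and $\Fix(\hat\Phi)$.

A circuit has finitely many lifts to the core graph of $\FF$, so a conjugacy class of $F_n$ contains only finitely many conjugacy classes of $\FF$. By (G1), every conjugacy class of $\FF$ is therefore periodic under $\Psi|\FF$. If $\FF$ is non-abelian, a forward rotationless power of $\Psi|\FF$ fixes every conjugacy class, and so is inner \cite[Lemma~1]{Gr}. If $\FF$ is abelian, $\Aut(\FF)$ is finite. After shrinking $B$ we may thus assume that each $\Psi$ acts on $\FF$ by an inner automorphism of $\FF$, and that it preserves each $\FF$-orbit in $\Fix(\hat\Phi)\setminus\partial\FF$.

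For $P\in\Fix(\hat\Phi)\setminus\partial\FF$ we can then choose $\Psi$, uniquely, to fix $P$. This defines a lift $s_P$ of $B$, which sends each $\phi^k\in B$ to $\Phi^k$. If $\FF$ is trivial, then $\Psi$ is unique and all the $s_P$ agree. If $\FF=\langle c\rangle$ is infinite cyclic, then all the $s_P$ fix $c$, so they are comparable and agree by (G2).

If $\FF$ is non-abelian, let $s(\psi)$ be the unique representative of $\psi\in B$ that is the identity on $\FF$. Then $s_P(\psi)=i_{b(\psi)}s(\psi)$ with $b(\psi)\in\FF$. The $b(\psi)$ commute because $s_P(B)$ is abelian, so they lie in an infinite cyclic subgroup $\langle c\rangle$ of $\FF$. Thus $s$ and $s_P$ both fix $c$ and are comparable. By (G2), $s=s_P$ for every $P$. \endproof

\begin{prop}\label{compatible}
Let $\phi$ be generic and let $f$ be a CT for $\phi$. Then every element of $A$ has a positive power that is represented by a map compatible with $f$.
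\end{prop}

\proof For $\ti v\in\Gamma$ over $V$, let $\Phi_{\ti v}$ be the principal automorphism corresponding to the lift of $f$ that fixes $\ti v$. There are finitely many orbits of such $\ti v$. By Lemma~\ref{fix}, a power $\psi$ of the given element has, for each $\ti v$, a representative $\Psi_{\ti v}$ that fixes $\Fix(\hat\Phi_{\ti v})$ pointwise. This representative is unique. It commutes with $\Phi_{\ti v}$, because their commutator is inner and fixes the same set.

Represent $\psi$ by a map $g:G\to G$. By a homotopy that drags the images of the points of $V$, arrange that the lift of $g$ corresponding to $\Psi_{\ti v}$ fixes $\ti v$, for one $\ti v$ in each orbit. By uniqueness the same then holds for every $\ti v$.

The commutator $h$ of $f$ and $g$ acts trivially on $\pi_1(G,v)$ for each $v\in V$. So for every path $\sigma$ with endpoints in $V$, the loop $\bar\sigma h(\sigma)$ is central and hence trivial. Thus $f$ and $g$ commute rel $V$. If $\ti v$ and $\ti v'$ are joined by a lift of a Nielsen path, then $\Phi_{\ti v}=\Phi_{\ti v'}$. Hence $\Psi_{\ti v}=\Psi_{\ti v'}$, and $g$ fixes the path. Finally, a lift of an eigenray that starts at $\ti v$ ends in $\Fix(\hat\Phi_{\ti v})$, so $g$ fixes the eigenray. \endproof

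\section{Cuts}\label{s:cuts}

Complete splittings refine under iteration, but QE-splittings need not: two linear edges can come together to form a new QE-subpath. In this section we isolate the places where this happens.

Let $\beta$ be a completely split path that starts in $V$ in the direction $d$. Its first term is not a connecting path, so $f^k(\beta)$ starts in the direction $Df^k(d)$. By (CT1) this direction is independent of $k$ for large $k$. Consequently:
\begin{itemize}
\item[$(*)$] Two completely split paths that meet at a point of $V$ form a splitting if and only if the turn between them is legal. A legal turn at a point of $V$ remains legal when $Df$ is applied to just one of its directions.
\end{itemize}

\begin{definition}
A {\em cut} is a splitting $\alpha\cdot\beta$, at a point of $V$, into completely split paths that both have active terms. It is {\em loose} if for some $k\ge0$ the point between $f^k(\alpha)$ and $f^k(\beta)$ is interior to a QE-subpath of $f^k(\alpha)\cdot f^k(\beta)$. Otherwise it is {\em firm}. A CT is {\em normal} if the cut $f(E)=E\cdot u$ is firm for every nonlinear NEG edge $E$.
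\end{definition}

Whether a cut is firm depends only on the two nearest active terms and the path between them. In Example~\ref{ex:dependence}, $f'$ is normal and $f$ is not.

\begin{lemma}\label{cuts}
Let $\alpha\cdot\beta$ be a cut.
\begin{enumerate}
\item For all $k,l\ge0$, $f^k(\alpha)\cdot f^l(\beta)$ is a cut. It is firm if and only if $\alpha\cdot\beta$ is firm.
\item If the cut is loose, then the last active term of $\alpha$ is an NEG edge $E$ and the first active term of $\beta$ is a reversed NEG edge $\bar E'$. If both are linear, then the cut point is already interior to a QE-subpath of $\alpha\cdot\beta$.
\item If the cut is firm and
$$f^p(\alpha)=\nu'\alpha\nu,\qquad f^q(\beta)=\bar\nu\beta\nu''$$
for integers $p,q$ and closed Nielsen paths $\nu,\nu',\nu''$, then $\nu$ is trivial.
\end{enumerate}
\end{lemma}

\proof The cut point is interior to a QE-subpath exactly when $\alpha$ ends with $E_i\cdot\nu_1$ and $\beta$ begins with $\nu_2\cdot\bar E_j$, where $E_i\ne E_j$ are linear, $w_i=w_j$, and $\nu_1,\nu_2$ are Nielsen paths whose product is a power of $w_i$. This condition persists when $f$ is applied to one side only. Together with $(*)$, this proves (1).

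The first active term of $\beta$ starts in $V$, so it is not a connecting path. If it is an EG edge, a positively oriented NEG edge or an exceptional path, then its image begins with a term of the same kind, and the cut is firm. The same reasoning applies to $\bar\alpha$. If the two nearest active terms are linear edges $E_i$ and $\bar E_j$, then iteration only multiplies the path between them by powers of $w_i$ on the left and of $w_j$ on the right. This proves (2).

For (3), note that if the first active term of $\beta$ is a reversed nonlinear NEG edge, then the first active term of $f(\beta)$ has lower height. So for large $k$ we have $f^k(\beta)=\nu_2\cdot\mu\cdots$, where $\nu_2$ is a Nielsen path and $\mu$ is one of the following:
\begin{itemize}
\item[(a)] a nonlinear edge with fixed initial direction;
\item[(b)] a linear edge $E_j$, or an exceptional path beginning with $E_j$;
\item[(c)] a reversed linear edge $\bar E_j$.
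\end{itemize}
Accordingly the iterates of $\beta$ converge to the ray $\nu_2R_\mu$, $\nu_2E_jw_j^{\pm\infty}$ or $\nu_2w_j^{\pm\infty}$. The iterates of $\bar\alpha$ converge in the same way, and the two limit rays start in different directions.

Apply $f^k$ to the two equations in (3) and let $k\to\infty$. We find that multiplication by $\bar\nu$ fixes both limit rays. If $\nu$ is non-trivial, the two rays therefore form its axis, which is a periodic line. Lemma~\ref{aperiodic} excludes (a), and (b) is excluded because $w_j$ does not cross $E_j$. So (c) holds on both sides, and for large $k$ the cut point lies in a subpath $E_i\cdot\nu_0\cdot\bar E_j$ with $\nu_0$ a Nielsen path. The root-free loops $w_i$ and $\nu_0w_j\bar\nu_0$ have the same axis, so they are equal or inverse. By (CT2), $w_i=w_j$. No non-trivial element of $F_n$ is conjugate to its inverse, so $\nu_0$ is a power of $w_i$. Also $i\neq j$, since $E_i\nu_0\bar E_i$ is a Nielsen path. Thus the cut is loose, a contradiction. \endproof

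\begin{prop}\label{normal}
Every forward rotationless element is represented by a normal CT.
\end{prop}

\proof Let $f:G\to G$ be a CT, and let $E=E_r$ be the lowest nonlinear NEG edge whose cut $E\cdot u$ is loose. By upward induction, it suffices to make this cut firm without changing $f|G_{r-1}$ or the number of strata.

By Lemma~\ref{cuts}(2), $u=\tau\cdot\beta$, where the last term of $\tau$ is a reversed non-fixed NEG edge $\bar E'$. The path $\beta$ is non-trivial, for otherwise $f^k(E)$ would end with $\bar E'$ for all $k\ge1$ and the cut would be firm. Form $G'$ by sliding the terminal end of $E$ along $\tau$, and call the new edge $E^*$.

Let $h:G\to G'$ agree with $f$ on $G_{r-1}$, send $E$ to $E^*\beta$, and be the identity on higher edges. It is continuous by (CT1). It is a homotopy equivalence, because it is the extension of $f|G_r$ by the identity, followed by the slide $E\mapsto E^*\bar\tau$. Define $f':G'\to G'$ to be $f$ on $G_{r-1}$, and put
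$$f'(E^*)=E^*\cdot\beta\cdot f(\tau),\qquad f'(e)=h(f(e))\ \text{ for each higher edge }e.$$
Then $f'h$ and $hf$ are homotopic rel vertices, so $f'$ represents the same outer automorphism when $G'$ is marked using $h$. All iterates of $E^*$ end with $\bar E'$, so the new cut is firm. It remains to check the clauses of \cite[Definition~4.7]{FH11}, which we refer to by name.

By (CT4) and induction on height, Nielsen paths do not cross $E$ and are unchanged by $h$. So $f$ and $f'$ have the same periodic Nielsen paths, and the same linear edges with the same exponents. They also have the same periodic vertices and directions, and hence the same principal vertices. For a higher edge $e$, the path $f'(e)$ is obtained from $f(e)$ by replacing its maximal subpaths in $G_r$ by their $h$-images, which are non-trivial. These remarks give the relative train track axioms and the clauses (Rotationless), (Vertices), (Zero Strata), (Linear Edges) and (NEG Nielsen Paths).

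The old and new terminal vertices of $E$ both lie on the circuit $u$. So the cores of the filtration elements and their free factor systems are unchanged, which gives (Filtration) and (Periodic Edges). If a higher EG stratum has an indivisible Nielsen path, then by (CT4) neither that path nor the images of the edges of the stratum have changed. So folding that path proceeds as before, which gives (EG Nielsen Paths).

Finally, $h$ sends each term to a completely split path, and it creates no cancellation between consecutive terms. Indeed, at a principal vertex it replaces each of the two directions $d$ by $d$ or $Df(d)$, so $(*)$ applies. At any other vertex it acts on both terms as $f$ or on both as the identity. Since $(f')^kh\simeq hf^k$ for all $k$, it follows that $h$ sends completely split paths to completely split paths. This gives (Completely Split). \endproof

\section{Finite Index}\label{s:finite index}

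We can now prove the main theorem.

\begin{thm}\label{main}
If $A$ is an abelian subgroup of $\Out(F_n)$, then there are a forward rotationless $\phi\in A$ and a CT $f$ representing $\phi$ such that $A\cap\D(f)$ has finite index in $A$. One can take $\phi$ to be any generic element of $A$, and $f$ to be any normal CT for $\phi$.
\end{thm}

An {\em acceleration} of $g$ is a map $g^pf^q$ with $p\ge1$ and $q\ge0$. We first deduce the theorem from the following statement.

\begin{prop}\label{rigid}
If $f$ is a normal CT and $g$ is compatible with $f$, then some acceleration of $g$ is homotopic to $f_\va$ for an admissible $\va$.
\end{prop}

\noindent{\bf Proof of Theorem~\ref{main}}\ \ Generic elements and normal CTs exist by Propositions~\ref{generic exists} and~\ref{normal}. Let $\psi\in A$. By Propositions~\ref{compatible} and~\ref{rigid}, $\psi^p\phi^q\in\D(f)$ for some $p\ge1$ and some $q$. Since $\phi\in\D(f)$, we have $\psi^p\in\D(f)$. As $A$ is finitely generated and abelian, $A\cap\D(f)$ has finite index in $A$. \qed

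\vspace{.1in}

We prove Proposition~\ref{rigid} by induction up the filtration. Let $K$ be empty or a filtration element whose top stratum is irreducible.

\begin{definition}
We say that $g$ {\em disintegrates over $K$} if there is a positive integer $a_s$ for each non-fixed irreducible stratum $H_s\subset K$ such that the following hold.
\begin{description}
\item[(D1)] $g(\sigma)=f^{a_s}(\sigma)$ for every path $\sigma\subset H_s^z$ with endpoints in $V$. We call $a_s$ the {\em rate} of the edges and connecting paths in $H_s^z$.
\item[(D2)] For each quasi-exceptional path $E_iw_i^p\bar E_j$ in $K$, the number
$$(a_id_i-a_jd_j)/(d_i-d_j)$$
is a positive integer. We call it the {\em rate} of the path.
\item[(D3)] If $\kappa$ is an edge or a connecting path in $H_s^z$, then every active QE-term of $f(\kappa)$ has rate $a_s$.
\end{description}
\end{definition}

Replacing $g$ by $g^pf^q$ preserves compatibility and these three properties. It changes each rate $t$ to $pt+q$. Until the final proof below, we assume that $g$ disintegrates over $K$.

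A completely split path in $K$ with endpoints in $V$ is {\em uniform of rate $t$} if it has an active term and all of its active QE-terms have rate $t$.

\begin{lemma}\label{uniform}
If $\sigma$ is uniform of rate $t$, then $g(\sigma)=f^t(\sigma)$, and $f(\sigma)$ is uniform of rate $t$.
\end{lemma}

\proof Divide $\sigma$ at those endpoints of QE-terms that lie in $V$. By (CT1), each piece is a Nielsen path, a quasi-exceptional path of rate $t$, or a path in some $H_s^z$ with $a_s=t$. The maps $g$ and $f^t$ agree on each of these.

By (D3), the active QE-terms of the images of the QE-terms of $\sigma$ have rate $t$. Any other active QE-term of $f(\sigma)$ is a path $E_iw_i^p\bar E_j$ in which $E_i$ and $\bar E_j$ are among them. Then $a_i=a_j=t$, so this term has rate $t$ too. \endproof

A {\em block splitting} of a path or ray in $K$ is a splitting $\sigma_1\cdot\sigma_2\cdots$ into two or more uniform paths, such that consecutive paths have different rates and all the cuts are firm. We write $t_l$ for the rate of the block $\sigma_l$. We will use two properties.
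\begin{itemize}
\item The QE-terms of the whole path are those of the blocks. So the cut points mark the places where the rate changes, and the complete splitting determines them up to moving each along a Nielsen path.
\item By Lemmas~\ref{cuts}(1) and~\ref{uniform}, both $f(\sigma_1)\cdot f(\sigma_2)\cdots$ and $g(\sigma_1)\cdot g(\sigma_2)\cdots$ are block splittings, with the same rates.
\end{itemize}

\begin{lemma}\label{blocks}
Let $\sigma\subset K$ be completely split with endpoints in $V$. If $\sigma$ is neither a Nielsen path nor uniform, then some $f^k(\sigma)$ has a block splitting.
\end{lemma}

\proof Cut $\sigma$ once between each two consecutive active QE-terms that have different rates. By (CT1) the cut points lie in $V$, and the pieces are uniform. If all the cuts are firm, we are done.

Otherwise choose $k$ so that each loose cut is interior to a QE-subpath of $f^k(\sigma)$, and divide $f^k(\sigma)$ at the two ends of this subpath instead. The resulting pieces are uniform or Nielsen paths, and all the cuts are now firm by Lemma~\ref{cuts}(2). Amalgamating pieces gives a block splitting, unless $f^k(\sigma)$ is uniform.

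To see that it is not, consider a loose cut between pieces of rates $t\neq t'$. The QE-subpath that contains it has rate $(td_i-t'd_j)/(d_i-d_j)$, which is neither $t$ nor $t'$. By Lemma~\ref{cuts}(2), one of the two active terms of $\sigma$ nearest to the cut is a nonlinear NEG edge. This edge is still a QE-term of $f^k(\sigma)$, and its rate is $t$ or $t'$. \endproof

The next lemma is a converse to Lemma~\ref{uniform}.

\begin{lemma}\label{converse}
Let $\sigma\subset K$ be completely split with endpoints in $V$. If $g(\sigma)=f^t(\sigma)$ for some $t\ge1$, then $\sigma$ is a Nielsen path or is uniform of rate $t$.
\end{lemma}

\proof If $\sigma$ is uniform, its rate must be $t$ by Lemma~\ref{uniform}. If it is neither uniform nor a Nielsen path, we may replace it by an iterate that has a block splitting $\sigma_1\cdots\sigma_m$. Applying $g$ and $f^t$ gives two block splittings of the same path. So there are closed Nielsen paths $\nu_l$, with $\nu_0$ and $\nu_m$ trivial, such that
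$$f^{t_l}(\sigma_l)=g(\sigma_l)=\bar\nu_{l-1}f^t(\sigma_l)\nu_l .$$
Apply $f^{-t}$. By Lemma~\ref{cuts}(3), every $\nu_l$ is trivial. Hence $t_l=t$ for all $l$, which contradicts $t_1\ne t_2$. \endproof

We now add one stratum to $K$. The nonlinear NEG case is the only place where normality is used.

\begin{lemma}\label{NEG}
If $K=G_{r-1}$ and $H_r$ is a nonlinear NEG edge $E$, then $g$ disintegrates over $G_r$.
\end{lemma}

\proof Write $f(E)=E\cdot u$ and $R=R_E$. Suppose first that $u$ is uniform, of rate $t$. Then $\theta=gf^{-t}$ fixes each $f^k(u)$, so it fixes the ray $u\cdot f(u)\cdots$ as well as $R$. The loop $\bar E\theta(E)$ therefore fixes that ray, and it is trivial by Lemma~\ref{aperiodic}. So (D1) and (D3) hold with $a_r=t$.

Now suppose, for a contradiction, that $u$ is not uniform. Some $f^k(u)$ has a block splitting by Lemma~\ref{blocks}. The cuts $f^j(u)\cdot f^{j+1}(u)$ are firm because $f$ is normal. Erase those at which the rate does not change. We obtain $R=\alpha_0\cdot\sigma_1\cdot\sigma_2\cdots$, where $\sigma_1\cdot\sigma_2\cdots$ is a block splitting and the initial segments $\alpha_l=\alpha_0\sigma_1\cdots\sigma_l$ satisfy $f(\alpha_l)=\alpha_{l+m}$ for some fixed $m\ge 1$.

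Since $g(R)=R$, for all large $l$ there is no cancellation in
$$R=g(\alpha_l)\,g(\sigma_{l+1})\,g(\sigma_{l+2})\cdots .$$
As $f$ commutes with $g$, this is a splitting. By (CT5), we can increase $l$ by a multiple of $m$ so that $g(\alpha_l)$ and $\delta=\bar\alpha_lg(\alpha_l)$ are completely split, or $\delta$ is trivial. We then have a second complete splitting of $R$.

We claim that it is the same as the first. Suppose that $\alpha_l$ is an initial segment of $g(\alpha_l)$; the other case is symmetric. The turn between $\alpha_l$ and $\delta$ is legal, because $R$ splits there. By $(*)$ and uniqueness, $\alpha_l$ is a union of terms of $g(\alpha_l)$. So $\alpha_l$, and with it every $f^j(\alpha_l)$, is a union of terms in both splittings of $R$. Uniqueness for these finite paths proves the claim.

The two block splittings therefore agree far out, up to Nielsen paths and a shift of indices. That is, there is an integer $s$ such that $g(\alpha_l)$ is $\alpha_{l+s}$ times a Nielsen path for all large $l$. Since $g$ fixes Nielsen paths, for all large $l$ there is a closed Nielsen path $\nu_l$ with
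$$g^m(\alpha_l)=\alpha_{l+ms}\nu_l=f^s(\alpha_l)\nu_l .$$
Hence $f^{mt_l}(\sigma_l)=g^m(\sigma_l)=\bar\nu_{l-1}f^s(\sigma_l)\nu_l$. By Lemma~\ref{cuts}(3), $\nu_l$ is trivial for all large $l$. So $mt_l=s$ for all large $l$, which contradicts $t_l\neq t_{l+1}$. \endproof

\begin{lemma}\label{EG}
If $H_r$ is EG and is the first irreducible stratum above $K$, then some acceleration of $g$ disintegrates over $G_r$.
\end{lemma}

\proof Let $\lambda$ be the eigenvalue of $H_r$. Expansion factors form a discrete group. So after accelerating $g$, we may assume that it preserves the lamination of $H_r$ and has expansion factor $\lambda^t$ for an integer $t\ge1$. Then $\theta=gf^{-t}$ is compatible with $f$ and has expansion factor $1$.

By (CT3) some edge of $H_r$ has an eigenray $R$. Lift it to $\ti R$, with initial vertex $\ti v$. Let $\ti f$ and $\ti\theta$ be the lifts that fix $\ti v$, and let $\Phi$ and $\Theta$ be the corresponding automorphisms, which commute. Let $Y$ be the set of endpoints of those edges of $\ti R$ that lie over $H_r$. Note that $\ti f(Y)\subset Y$.

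\medskip
\noindent{\em Step 1: $\ti\theta$ fixes every $y\in Y$ that lies over $V$.}

The map $\ti f$ is injective on the points over $V$ and commutes with $\ti\theta$ there, so we may replace $y$ by an iterate. Then $y$ is the initial vertex of an edge $\ti e\subset\ti R$, oriented either way along $\ti R$, whose projection $e\subset H_r$ has fixed initial direction. Write $\ti\theta(y)=cy$ with $c\in F_n$, and put
$$y_k=\ti f^k(y),\qquad c_k=\Phi^k(c),\qquad I_k=\ti f^k(\ti e)\subset\ti R.$$
Thus $\ti\theta(y_k)=c_ky_k$, and $I_k$ is a lift of a long initial segment of $R_e$.

We use bounded cancellation twice. Because $\theta$ fixes $R_e$, the paths $\ti\theta(I_k)$ and $c_kI_k$ share an initial segment whose length tends to infinity. Because $\theta$ fixes $R$, the path $\ti\theta(I_k)$ lies in $\ti R$, apart from end segments of bounded length, and runs in the same direction as $I_k$. So for large $k$ there is an edge $\ti e_k\subset I_k$ over $H_r$, at bounded distance from $y_k$, that $c_k$ maps into $\ti R$ preserving the direction of $\ti R$.

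It follows that $c_k$ translates the segment $\ti R\cap c_k^{-1}\ti R$ along $\ti R$. So the number $D_k=|[z,c_kz]|_r$ is the same for all vertices $z$ of this segment. Taking $z$ in $\ti e_k$ and using (\ref{expansion}), we get
$$D_k=\Bigl|\,|[\ti v,\ti\theta(y_k)]|_r-|[\ti v,y_k]|_r\Bigr|+O(1)=o(\lambda^k).$$

Suppose that $c\ne1$. Fix a large $k$ and an endpoint $z$ of $\ti e_k$. The segment $J=[z,c_kz]$ of $\ti R$ contains an edge over $H_r$. For each $j$, the endpoints of $\ti f^j(J)\subset\ti R$ are $\ti f^j(z)$ and $c_{k+j}\ti f^j(z)$. So $D_{k+j}=|\ti f^j(J)|_r$, which is comparable to $\lambda^j$. This contradiction shows that $c=1$.

\medskip
\noindent{\em Step 2: if $c\in F_n$ and both $y$ and $cy$ lie in $Y$, then $\Theta(c)=c$.}

We may replace $y$ and $c$ by $\ti f^k(y)$ and $\Phi^k(c)$. If some iterate of $y$ lies over $V$, the assertion follows from Step 1. Otherwise, after iterating, $y$ lies over a periodic non-principal vertex, and $\ti R$ passes through both $y$ and $cy$ along the two periodic directions at that vertex. So there is an edge $\ti e$ over $H_r$ such that $\ti e$ and $c\ti e$ both lie in $\ti R$. For large $j$, the path $\ti f^j(\ti e)$ contains a point $z\in Y$ over $V$, and $\Phi^j(c)z\in Y$. Step 1 now gives $\Theta(\Phi^j(c))=\Phi^j(c)$.

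\medskip
\noindent{\em Step 3: (D1) holds with $a_r=t$.}

By Step 2, the formula $\theta'(cy)=\Theta(c)y$, for $c\in F_n$ and $y\in Y$, gives a well defined map on the vertices over $H_r$. By Step 1, it agrees with $\ti\theta$ on those that lie over $V$. Every edge of $H_r^z$ is a term of $R$, so it has a lift with both endpoints in $Y$. Hence $\theta'$ carries each lift of such an edge to a lift of the same edge. It follows that $\theta$ fixes every path in $H_r^z$ with endpoints in $V$.

\medskip
\noindent{\em Step 4: (D3) holds.}

A maximal subpath of $R$ in $K$ is flanked by edges of $H_r$. Its endpoints are principal by (CT1), so it is fixed by $\theta$ by Step 1. If $e$ is an edge of $H_r^z$, then $e$ is a term of $R=f(R)$, and the maximal subpaths of $f(e)$ in $K$ are of this kind. If $\kappa$ is a connecting path in $H_r^z$, then $f(\kappa)$ either lies in a zero stratum of $H_r^z$ or lies in $K$. In the second case it is a product of paths $f(e)$ that are fixed by $\theta$.

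So for every edge or connecting path $\kappa$ in $H_r^z$, each maximal subpath $\sigma$ of $f(\kappa)$ in $K$ satisfies $g(\sigma)=f^t(\sigma)$. By Lemma~\ref{converse}, its active QE-terms have rate $t$. The remaining QE-terms of $f(\kappa)$ are edges and connecting paths in $H_r^z$, whose rate is $a_r=t$. \endproof

\noindent{\bf Proof of Proposition~\ref{rigid}}\ \ We show by induction that some acceleration of $g$ disintegrates over $G$, starting from $K=\emptyset$. Let $H_r$ be the first irreducible stratum above $K$. If it is a fixed edge there is nothing to prove, and Lemmas~\ref{NEG} and~\ref{EG} cover the nonlinear cases.

Suppose that $H_r$ is a linear edge $E_r$. Then $g$ fixes the Nielsen paths $w_r$ and $E_rw_r\bar E_r$. So $\bar E_rg(E_r)$ commutes with $w_r$, and $g(E_r)=E_rw_r^x$ for some $x\in\Z$. Put $a_r=x/d_r$. Acceleration replaces this number, and the rational numbers in (D2), by their images under $t\mapsto pt+q$, so we can make them all positive integers. Then (D1) and (D2) hold, and (D3) is clear. This completes the induction.

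Now take $K=G$. By (D3), the tuple $\va=(a_s)$ is admissible. By (CT1), every path with endpoints in $V$ is a product of fixed edges and of paths that have endpoints in $V$ and lie in a single $H_s^z$. The maps $g$ and $f_\va$ agree on all of these, by compatibility and (D1). Hence they are homotopic. \qed

\end{document}
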